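# Typical Tightness of Semidefinite Relaxations for the Minimum Vertex Cover Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semidefinite programming (SDP) relaxations of the minimum vertex cover are studied on Erdős–Rényi random graphs with average degree $c$. The linear programming (LP) relaxation is known to lose its tightness at $c=e$. We prove that the threshold is exactly $e$ also for the Lovász theta function, for every fixed level of the semidefinite Lovász–Schrijver hierarchy, and for every fixed level of the Sherali–Adams hierarchy with a semidefinite constraint. For each $c>e$, these relaxations improve on the LP by an extensive amount, yet they miss the optimum by an extensive amount that is bounded below uniformly in the level. The proof shows that they cannot certify more than the best replica-symmetric estimate, and that no replica-symmetric estimate is exact above $c=e$.

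## I. Introduction

A convex relaxation bounds the optimum of a hard discrete problem in polynomial time. The simplest example is the linear programming (LP) relaxation. When it is too weak, one adds cutting planes or semidefinite programming (SDP) constraints, and hierarchies of relaxations do this systematically [1–3]. On random instances, one may ask whether the added constraints enlarge the region in which the bound is tight.

For the minimum vertex cover (min-VC) on Erdős–Rényi random graphs, several transitions meet at the average degree $c=e$. Leaf removal begins to leave an extensive core there [4,5], and spin-glass calculations predict that replica symmetry breaks there [6,7]. Dewenter and Hartmann observed numerically that an LP with cycle cuts fails near the same point [8]. Takabe and Hukushima derived the LP threshold $c=e$ by the replica and cavity methods, and proposed the study of other relaxations [9].

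Rigorous gaps for SDP relaxations of this problem have come from the large-degree regime. There the theta function of a graph with $N$ vertices is of order $N/\sqrt c$ [10], while the independence number is of order $N\ln c/c$. See [11] for sharp results on vector colorings. Kothari, Potechin, and Xu proved that the sum-of-squares relaxation of degree $2D$ has value $\Omega(N/(\sqrt c\,D^4))$ for large $c$ [12]. This gives a gap when $c$ is large in terms of $D$. To our knowledge, no SDP gap has been proved for $c$ near $e$.

In this paper we prove that the theta function and all fixed levels of two SDP hierarchies are tight exactly when $c\le e$. All of them are stronger than the LP, so the result contains the threshold of [9] for graphs. The reason for the coincidence is as follows. A replica-symmetric (RS) solution describes an independent set on the infinite tree. Above $c=e$, this set is denser than any independent set of the random graph. Its correlations nevertheless decay fast enough for the SDP to accept it. The argument is in the spirit of quiet planting [13] and of SDP solutions built from local structure [11,14].

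Section II defines the relaxations and states the theorem. Section III analyzes the RS solutions and the process on the tree. Section IV turns this process into feasible solutions on finite graphs, and Sec. V discusses the result. The Appendices contain an interpolation bound and the comparison with the LP.

## II. Min-VC, SDP relaxations, and their randomization

### A. Definitions

Let $G=(V,E)$ have $N$ vertices, and let $\partial v$ be the set of neighbors of $v$. The complement of a vertex cover is an independent set, so the min-VC has size $N-\alpha(G)$, where $\alpha$ is the independence number. We work with independent sets, and $x_v=1$ means that $v$ is uncovered. Each relaxed cover value is $N$ minus the corresponding value below.

### B. LP and SDP relaxations

The LP value $\alpha^{\rm LP}$ is the maximum of $\sum_vx_v$ over
$$P_0=\{x\in[0,1]^V:\ x_u+x_v\le1\text{ for }uv\in E\}.$$
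A *moment matrix* is a positive semidefinite (PSD) matrix $Y$, indexed by $\{0\}\cup V$, with $Y_{vv}=Y_{0v}$ for $v\in V$ and $Y_{uv}=0$ for $uv\in E$. We consider three relaxations.

- The theta function $\vartheta$ [1] is the maximum of $\sum_vY_{0v}$ over moment matrices with $Y_{00}=1$.
- In the Lovász–Schrijver hierarchy [2], $x\in P_{k+1}$ if some moment matrix with $Y_{00}=1$ and $Y_{0v}=x_v$ has columns $Y_v=(Y_{uv})_{u\in V}$ satisfying
$$Y_v\in x_vP_k,\qquad x-Y_v\in(1-x_v)P_k\qquad(v\in V).\tag{1}$$
The maximum of $\sum_vx_v$ over $P_r$ is $\alpha_r^{\rm LS}$. The first level already implies all odd-cycle inequalities [2].
- The Sherali–Adams value with SDP constraint, $\alpha_r^{\rm SA}$ for $r\ge2$ [3,15], is the maximum of $\sum_v\Pr(x_v=1)$ over consistent families of laws on the independent subsets of $A$, for all $A\subset V$ with $|A|\le r$. Their first and second moments must form a moment matrix.

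For $r\ge 2$ we have $\alpha\le\alpha_r^{\rm LS},\alpha_r^{\rm SA}\le\vartheta\le\alpha^{\rm LP}$. Feasible solutions on an induced subgraph extend by zero to $G$.

The sets $P_k$ are compact, convex, and decreasing in $k$, and they contain the indicators of independent sets. We use two more properties.

**(P1)** If $x\in P_k$ and $0\le x'\le x$, then $x'\in P_k$.

**(P2)** If $x\in P_k$ vanishes on $\partial v$, then $x$ remains in $P_k$ when $x_v$ is replaced by $1$.

Both follow by induction on $k$. For (P1), convexity reduces the claim to setting one coordinate to zero, and we set the corresponding row and column of $Y$ to zero. For (P2), we replace row and column $v$ by copies of row and column $0$.

### C. Randomized min-VC

Let each edge of $G$ be present independently with probability $c/N$. "With high probability" (w.h.p.) refers to $N\to\infty$ at fixed $c$. We use three known facts.

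- The ratio $\alpha(G)/N$ converges in probability to a constant $a(c)$ [16].
- For $c\le e$, leaf removal leaves $o(N)$ non-isolated vertices w.h.p., and $a(c)=(2W+W^2)/(2c)$, where $We^W=c$ [4,5]. In particular, $a(e)=3/(2e)$.
- The graph converges locally to the Galton–Watson tree $T$ with Poisson($c$) offspring. The expected number of cycles of any fixed length is bounded.

**Theorem.** *(a) If $c\le e$, then $\alpha^{\rm LP}-\alpha=o(N)$ w.h.p., so all the relaxations above are asymptotically tight.*

*(b) If $c>e$, there are constants $\beta(c)>a(c)$ and $\delta_0(c)>0$ such that, for every fixed $r\ge2$ and $t>0$, w.h.p.*
$$(\beta(c)-t)N\ \le\ \alpha_r^{\rm LS},\ \alpha_r^{\rm SA}\ \le\ \vartheta\ \le\ \alpha^{\rm LP}-\delta_0(c)N.\tag{2}$$

The constant $\beta(c)$ is defined in Sec. III A and does not depend on $r$.

Part (a) is the classical half. Removing a leaf together with its neighbor, or removing an isolated vertex, lowers both $\alpha$ and $\alpha^{\rm LP}$ by exactly one. Their difference is therefore at most the size of the remaining core. The rest of the paper proves part (b).

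## III. Cavity-field model

### A. Replica-symmetric solutions

Let $\mu$ be a probability law on $[0,1]$. Take independent variables $X_1,X_2,\ldots\sim\mu$ and $d\sim\mathrm{Poisson}(c)$, and put $S=X_1+\dots+X_d$. We call $\mu$ an *RS solution* if $(1-S)^+$ has law $\mu$. Non-integer fields are allowed. The RS estimate of the independence ratio is
$$B(\mu)=\mathbb E(1-S)^++\frac c2\,\mathbb E\min(X_1,X_2).\tag{3}$$
The RS solutions form a weakly compact set, which contains a law on $\{0,1\}$, and $B$ is weakly continuous. Define
$$\beta(c)=\min\{B(\mu):\mu\text{ is an RS solution}\}.$$

For an RS solution, put $F(t)=c\,\mu((t,1])$ for $0\le t\le1$. Then
$$F(t)=c\Pr(S<1-t),\qquad cB(\mu)=\int_0^1F+\frac12\int_0^1F^2.\tag{4}$$

### B. Instability above $c=e$

A *survey* is a random probability law on $[0,1]$. Take i.i.d. surveys $\eta_i$, independent of $d$. Let $\langle\cdot\rangle$ average over independent $X_i\sim\eta_i$, with $d$ and the surveys held fixed.

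**Lemma 1.** *For every distribution of surveys and every $y>0$,*
$$a(c)\le\frac1y\,\mathbb E\ln\big\langle e^{y(1-S)^+}\big\rangle-\frac c{2y}\,\mathbb E\ln\big\langle e^{-y\min(X_1,X_2)}\big\rangle.\tag{5}$$

This is the zero-temperature form of the one-step replica-symmetry-breaking bound [17,18]. Appendix A proves it. Point-mass surveys give $a(c)\le B(\mu)$ for every $\mu$.

**Proposition 2.** *If $c>e$, then $a(c)<B(\mu)$ for every RS solution $\mu$. Hence $a(c)<\beta(c)$.*

*Proof. Step 1: $\int F^2>1$.* The first $\lfloor eN/c\rfloor$ vertices induce a random graph of average degree $e+o(1)$. It has an independent set of size $3N/(2c)+o(N)$. Adding the isolated vertices of $G$ among the other vertices gives $a(c)>3/(2c)$. Thus $cB(\mu)>3/2$. If $\int F^2\le1$, then also $\int F\le1$, and (4) would give $cB(\mu)\le3/2$.

*Step 2: expansion around $\mu$.* For surveys with mean $\mu$, the right side of (5) is $B(\mu)+y\Upsilon/2+O(y^2)$, where
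$$\Upsilon=\mathbb E\,\mathrm{Var}_{\langle\rangle}(1-S)^+-\frac c2\,\mathbb E\,\mathrm{Var}_{\langle\rangle}\min(X_1,X_2).$$
It suffices to find such surveys with $\Upsilon<0$.

Call a finite measure $\Pi$ on $[0,1]^2$ *admissible* if its marginals $\Pi_1,\Pi_2$ are bounded by a multiple of $\mu$. For small $\varepsilon>0$, give the survey $(\delta_p+\delta_q)/2$ the weight $4\varepsilon\Pi(dp,dq)$. Give the survey $\delta_z$ the weight $(\mu-2\varepsilon\Pi_1-2\varepsilon\Pi_2)(dz)$. The mean survey is then $\mu$.

Two samples $(X,\tilde X)$ from the same survey have law $\mu_{\rm diag}+\varepsilon\Xi$. Here $\mu_{\rm diag}$ is $\mu$ placed on the diagonal, and the signed measure $\Xi$ satisfies
$$\int f(z)g(\tilde z)\,d\Xi=-\int\big(f(p)-f(q)\big)\big(g(p)-g(q)\big)\,d\Pi.\tag{6}$$
Define
$$D_\Pi(s,t)=\Pi\{(p,q):s\text{ and }t\text{ both lie between }p\text{ and }q\},$$
which vanishes outside the unit square, and abbreviate it to $D$. For Lipschitz $f,g$, (6) equals $-\iint f'(s)g'(t)D(s,t)\,ds\,dt$. Also, almost everywhere,
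$$\Xi(z>s,\tilde z>t)=\Xi(z<s,\tilde z<t)=-D(s,t).$$

On $L^2([0,1]^2)$, with inner product $(\cdot,\cdot)$, put $\hat F(s,t)=F(\max(s,t))$ and
$$(\mathcal LD)(s,t)=c\,\mathbb E\,D(1-S-s,\,1-S-t).\tag{7}$$
Functions are extended by zero outside the square. The operator $\mathcal L$ is $c$ times an average of compressed reflections. It is therefore bounded and self-adjoint, and it preserves nonnegativity.

The pair of sums $(S,\tilde S)$ is compound Poisson, and $\Xi$ has total mass zero. Its law is thus the law at $\varepsilon=0$ convolved with $\sum_j(c\varepsilon)^j\Xi^{*j}/j!$. Applying (6) once for $j=1$ and twice for $j=2$ gives
$$\mathbb E(1-S)^+(1-\tilde S)^+=\mathrm{const}-\varepsilon(D,\hat F)+\frac{c\varepsilon^2}2(D,\mathcal LD)+O(\varepsilon^3).$$
Similarly,
$$\frac c2\,\mathbb E\min(X_1,X_2)\min(\tilde X_1,\tilde X_2)=\frac c2\big\|\hat F/c-\varepsilon D\big\|^2 .$$
The laws of the single samples do not depend on $\varepsilon$, and $\Upsilon=0$ at $\varepsilon=0$. The linear terms cancel, leaving
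$$\Upsilon=\frac{c\varepsilon^2}2\Big(\|D\|^2-(D,\mathcal LD)\Big)+O(\varepsilon^3).\tag{8}$$

*Step 3: an unstable direction.* Let $\mathcal C$ be the $L^2$ closure of the convex cone of all $D_\Pi$ with $\Pi$ admissible. The law $\mu$ has an atom at $1$, from $d=0$, and hence an atom at $0$. So $\Pi=\delta_{(0,1)}$ is admissible, and $1\in\mathcal C$.

We claim that $\mathcal L\mathcal C\subset\mathcal C$. Restrict the expectation in (7) to $d\le d_0$. The resulting operator sends $D_\Pi$ to $D_{\Pi'}$, where $\Pi'$ is $c$ times the image of $\Pi$ under
$$(p,q)\mapsto\big((1-S-p)^+,(1-S-q)^+\big),$$
averaged over $S$ on the event $d\le d_0$. The Poisson identity gives
$$c\Pr\big((1-S-X)^+\in\cdot\,,\ d\le d_0\big)=\mathbb E\big[d;\ (1-S)^+\in\cdot\,,\ d\le d_0+1\big]\le(d_0+1)\mu,$$
where $X\sim\mu$ is independent of $S$. Hence $\Pi'$ is admissible. The restricted operators converge in norm to $\mathcal L$, which proves the claim.

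Suppose that $(D,\mathcal LD)\le\|D\|^2$ on all of $\mathcal C$. Put $m_j=(1,\mathcal L^j1)\ge0$. The choice $D=\mathcal L^j1+\mathcal L^{j+1}1$ gives
$$m_{2j+2}+m_{2j+3}\le m_{2j}+m_{2j+1},$$
so the $m_j$ are bounded. For nonzero $f$ with $0\le f\le1$, the spectral theorem and Jensen's inequality give
$$m_{2j}\ge\|\mathcal L^jf\|^2\ge\|f\|^2\big(\|\mathcal Lf\|/\|f\|\big)^{2j}.$$
Therefore $\|\mathcal Lf\|\le\|f\|$.

Now take $f=\mathbf 1[|s-t|<h]$. By (4), $\mathcal Lf=f\hat F$ almost everywhere. Letting $h\to0$ yields $\int F^2\le1$, contrary to Step 1. So some admissible $\Pi$ makes the coefficient of $\varepsilon^2$ in (8) negative. Take $\varepsilon$ small and then $y$ small. ∎

### C. An independent set on the tree

Ties between cavity fields prevent us from reading an independent set directly from an RS solution. We make ties rare by adding random weights. The weighted recursion is that of [19], and the construction is a recursive tree process in the sense of [20].

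Fix an integer $J\ge2$ and let $\mathcal A=\{0,J^{-2},2J^{-2},\ldots,1\}$. Let $w$ be uniform on the set consisting of $0$ and the $J-1$ largest elements of $\mathcal A$. By Brouwer's theorem, there is a law $\mu_J$ on $\mathcal A$ for which $(w-S)^+\sim\mu_J$. Here $S$ is built from $\mu_J$ and is independent of $w$. Put $\beta_J=\Pr(w>S)$.

**Lemma 3.** $\liminf_{J\to\infty}\beta_J\ge\beta(c)$.

*Proof.* Since $w\le1$, the Poisson identity gives
$$\beta_J\ge\mathbb E[w;\,w>S]=\mathbb E(w-S)^++c\,\mathbb E[X_1;\,X_2>X_1].$$
Conditioning on $S$ shows that each nonzero atom of $\mu_J$ has mass at most $1/J$. Also $\mathbb E(1-w)\le2/J$. Thus $\beta_J\ge B(\mu_J)-(2+c)/J$. Since $w\to1$ in probability, every weak limit point of $\mu_J$ is an RS solution. ∎

Let $H$ be any locally finite graph. On its directed edges, put $\eta^0_{u\to v}=\mu_J$, and let $\eta^{L+1}_{u\to v}$ be the law of
$$\Big(w-\sum_{z\in\partial u\setminus v}X_z\Big)^+,\qquad X_z\sim\eta^L_{z\to u}\text{ independent}.\tag{9}$$

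Fix $L$, and let $\tau_{u\to v}$ be the total variation distance between $\eta^{L+1}_{u\to v}$ and $\eta^L_{u\to v}$. A maximal coupling gives a random map $\kappa_{u\to v}$, depending only on these two laws. It turns a sample of the first into a sample of the second, and changes it with probability $\tau_{u\to v}$.

For a finite forest $\Lambda\subset H$, not necessarily induced, define a measure $Q_\Lambda$ as follows.

1. Each vertex $u$ of $\Lambda$ receives an independent weight $w_u$.
2. If $u\in\Lambda$ and the edge $zu$ of $H$ is not in $\Lambda$, then $X_{z\to u}$ is an independent sample of $\eta^L_{z\to u}$.
3. If $uv$ is an edge of $\Lambda$, then $X_{u\to v}=\kappa_{u\to v}\big((w_u-\sum_{z\in\partial u\setminus v}X_{z\to u})^+\big)$, with independent randomness for each directed edge.
4. Set $x_u=1$ if $w_u>\sum_{z\in\partial u}X_{z\to u}$, and $x_u=0$ otherwise.

By induction from the leaves, $X_{u\to v}$ has law $\eta^L_{u\to v}$ and depends only on the randomness on the side of $u$. This gives the first of two properties.

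**(Q1)** Different components of $\Lambda$ are independent. The law of $(x_v)_{v\in A}$ depends only on $A$ and on the paths of $\Lambda$ that join points of $A$.

**(Q2)** If $uv$ is an edge of $\Lambda$, then $Q_\Lambda(x_u=x_v=1)\le\tau_{u\to v}+\tau_{v\to u}$.

For (Q2), suppose that neither map changes its input. Then $x_u=1$ implies $X_{u\to v}>X_{v\to u}$, and $x_v=1$ implies the reverse inequality.

On the tree $T$, consider an edge directed toward the root $o$. Since $\mu_J$ is a fixed point, $\eta^L$ is a bounded martingale in $L$ with mean $\mu_J$, and it converges almost surely. Convergence on the other edges follows from (9). Thus $\tau_{u\to v}\to0$, and we may take $L=\infty$ on $T$, with every $\kappa$ the identity. Then $x$ is an independent set. For every $L$, the probability of $x_o=1$, averaged over $T$, is $\beta_J$.

### D. Decay of correlations

Given $T$, let $C(v)$ be the covariance of $x_o$ and $x_v$ at $L=\infty$. Write $|v|$ for the depth of $v$.

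**Lemma 4.** *For every $\ell\ge0$,*
$$\mathbb E\sum_{|v|=\ell}C(v)^2\le(\ell+1)^2e^{2c}J^{12}.$$

The number of terms grows like $c^\ell$, but the bound is only polynomial in $\ell$.

*Proof.* Let $o=v_0,\ldots,v_\ell=v$ be the path to $v$. Let $g_i$ be $w_{v_i}$ minus the sum of the fields entering $v_i$ from outside the path. Given $T$, the $g_i$ are independent. The maps $\phi_i(z)=(g_i-z)^+$ are nonincreasing maps of $[0,1]$ into itself, and
$$x_o=\mathbf 1[\phi_0\circ\dots\circ\phi_\ell(0)>0],\qquad x_v=\mathbf 1[\phi_\ell\circ\dots\circ\phi_0(0)>0].$$
Let $b_i$ be the probability, given $T$, that $\phi_0\circ\dots\circ\phi_{i-1}$ is nonconstant. Let $b_i'$ be the same probability for $\phi_\ell\circ\dots\circ\phi_{i+1}$. An empty composition is the identity.

Take an independent copy of $g$. Let $g^{(i)}$ use the copy in coordinates $0,\ldots,i-1$, and let $g^{[i]}$ use it only in coordinate $i$. Telescoping, and exchanging $g_i$ with its copy, gives the standard identity (compare [21])
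$$C(v)=\frac12\sum_{i=0}^\ell\mathbb E\Big[\big(x_o(g)-x_o(g^{[i]})\big)\big(x_v(g^{(i)})-x_v(g^{(i+1)})\big)\,\Big|\,T\Big].$$
The first factor vanishes unless the composition defining $b_i$ is nonconstant. The second vanishes unless the composition defining $b_i'$ is nonconstant. These events involve disjoint coordinates, so $|C(v)|\le\sum_ib_ib_i'$.

The expected sum over $|v|=\ell$ is $c^\ell$ times the expectation for a path whose vertices carry independent Poisson trees. On this path $b_i$ and $b_i'$ are independent. With $k_i=\mathbb E\,b_i^2$, Cauchy–Schwarz gives
$$\mathbb E\sum_{|v|=\ell}C(v)^2\le(\ell+1)\sum_{i=0}^\ell(c^ik_i)(c^{\ell-i}k_{\ell-i}).\tag{10}$$

It remains to prove $c^ik_i\le e^cJ^6$, which is clear for $i=0$. For $i\ge1$, fix $T$ and take $\Lambda$ to be its restriction to depth at most $i$. Put $X_o=(w_o-\sum_zX_{z\to o})^+$.

If $v$ has depth $i$ and no children in $T$, then $X_o=\phi_0\circ\dots\circ\phi_{i-1}(w_v)$. This composition is monotone, with a direction that depends only on $i$. When it is nonconstant, its values at $0$ and $1$ differ by at least $J^{-2}$. Hence
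$$\big|\mathbb E[X_o\mid w_v=1]-\mathbb E[X_o\mid w_v=0]\big|\ge J^{-2}b_i(v).$$
Each of these two weights has probability $1/J$, so $\mathrm{Var}\,\mathbb E[X_o\mid w_v]\ge J^{-6}b_i(v)^2$.

The weights are independent. By Bessel's inequality, these variances sum to at most $\mathrm{Var}\,X_o\le1$. Thus the sum of $b_i(v)^2$ over childless vertices of depth $i$ is at most $J^6$. Its expectation over $T$ is $e^{-c}c^ik_i$. Substituting in (10) finishes the proof. ∎

## IV. Relaxed solutions on finite graphs

We first construct a solution that satisfies the constraints up to small errors, and then remove the errors. The random cutting of edges is borrowed from [22]. The repair by mixing with a strictly feasible point follows the idea of the robustness theorem in [15].

### A. Choice of parameters

Fix $J$, $r\ge2$, and a small $\delta>0$. Choose the following constants in order, all independent of $N$.

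1. Choose $\Delta$ so that the root of $T$ has degree above $\Delta$ with probability less than $\delta$.
2. Choose $\varepsilon\in(0,1)$ small in terms of $\Delta,r,\delta$, as specified in Sec. IV F.
3. Choose $R\ge1$ so that $(r+2)^2(1-\varepsilon)^R\le\varepsilon$ and
$$\sum_{\ell>R}(1-\varepsilon)^{2\ell}(\ell+1)^2e^{2c}J^{12}\le\delta\varepsilon^2/4.\tag{11}$$
4. Choose $K$ so that the ball of radius $R$ in $T$ has more than $K$ vertices with probability less than $\delta$.
5. Choose $\zeta>0$ with $\zeta^2+2K\zeta\le\delta\varepsilon^2/4$. Choose a nonconstant polynomial $q$ with $|q(t)^2-(-t)^+|\le\zeta$ on $[-K,K]$.
6. Put $R_1=R\deg q$ and $R_2=3R+\lceil R/\varepsilon\rceil$.

Obtain $H$ from $G$ by deleting all vertices on cycles of length at most
$$4R_1+2+(r+2)^2R+r(2R_2+1).$$
This deletes $O(1)$ vertices in expectation, so $H$ also converges locally to $T$. Distances below are taken in $H$. The iteration number $L$ in (9) is a large constant, chosen last.

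### B. Local distributions

For a forest $\Lambda$, let $\mathsf P_\Lambda$ be the measure obtained by deleting each edge independently with probability $\varepsilon$ and applying $Q$ to the remaining forest. By (Q1), the marginal $p_v=\mathsf P_\Lambda(x_v=1)$ does not depend on $\Lambda$.

For $|A|\le r+2$, let $\Lambda_A$ consist of $A$ and all paths of length at most $R$ between its points. It has fewer edges than the girth of $H$, so it is a forest. Let $\nu_A$ be the law of $(x_v)_{v\in A}$ under $\mathsf P_{\Lambda_A}$.

Suppose that a forest $\Lambda$ contains $\Lambda_A$, and use the same deletions in both. Except with probability $(r+2)^2(1-\varepsilon)^R\le\varepsilon$, no path of $\Lambda$ longer than $R$ survives between two points of $A$. By (Q1),
$$d_{\rm TV}\big(\nu_A,\mathsf P_\Lambda|_A\big)\le\varepsilon.\tag{12}$$

### C. The covariance matrix

For $u,v$ at distance $\ell\le2R_1$, let $\Gamma(u,v)$ be the covariance of $x_u,x_v$ under $\mathsf P$ on the geodesic joining them. It equals $(1-\varepsilon)^\ell$ times their covariance under $Q$.

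Let $U_1$ be the set of vertices whose ball of radius $R$ has at most $K$ vertices. Define matrices $\Gamma_1,\Gamma_2$ on $U_1$ by keeping the entries of $\Gamma$ at distances at most $R$ and $2R_1$, respectively, and setting the others to zero. The operator norm of $\Gamma_1$ is at most $K$. Let $\Gamma_-$ be its negative part, so that $\Gamma_-$ and $Z=\Gamma_1+\Gamma_-$ are PSD.

**Lemma 5.** *If $L$ is large enough, then $\mathbb E\|\Gamma_-\|_F^2\le\delta\varepsilon^2N$ for all large $N$.*

*Proof.* Put $\Theta=q(\Gamma_1)$. Each column of $\Theta$ is supported in a ball of radius $R_1$. That ball is a tree, and on it $\Gamma_2$ agrees with a true covariance matrix. Hence $\mathrm{Tr}(\Gamma_2\Theta^2)\ge0$.

The operator norm of $\Theta^2-\Gamma_-$ is at most $\zeta$. Therefore
$$\begin{aligned}\|\Gamma_-\|_F^2=-\mathrm{Tr}(\Gamma_1\Gamma_-)&\le\mathrm{Tr}\big((\Gamma_2-\Gamma_1)\Theta^2\big)+K\zeta N\\&\le\|\Gamma_2-\Gamma_1\|_F\big(\|\Gamma_-\|_F+\zeta\sqrt N\big)+K\zeta N.\end{aligned}$$
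Using $st\le(s^2+t^2)/2$ twice, we obtain
$$\|\Gamma_-\|_F^2\le2\|\Gamma_2-\Gamma_1\|_F^2+(\zeta^2+2K\zeta)N.$$

Let $C_L(v)$ be the covariance under $Q$ on $T$ at finite $L$. Ball sizes in $G$ have bounded second moments, so local convergence gives
$$\limsup_{N\to\infty}\frac{\mathbb E\|\Gamma_2-\Gamma_1\|_F^2}N\le\sum_{R<\ell\le2R_1}(1-\varepsilon)^{2\ell}\,\mathbb E\sum_{|v|=\ell}C_L(v)^2.$$
As $L\to\infty$, the entering laws converge and the $\tau$'s vanish, so $C_L(v)\to C(v)$ almost surely. By dominated convergence, Lemma 4, and (11), the limit of the right side is at most $\delta\varepsilon^2/4$. The lemma follows. ∎

Let $U$ be the set of $u\in U_1$ with the following three properties:

- the degree of $u$ is at most $\Delta$;
- row $u$ of $\Gamma_-$ has Euclidean norm at most $\varepsilon$;
- $\tau_{u\to v}\le\varepsilon$ for every $v\in\partial u$.

For large $L$, and then large $N$,
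$$\mathbb E|V\setminus U|\le5\delta N.\tag{13}$$
Since $Z$ is PSD, there are vectors $z_u$ with $|z_u\cdot z_v-\Gamma_1(u,v)|\le\varepsilon$ for all $u,v\in U$.

### D. Conditioned moments

A *condition* $\omega$ is a conjunction of requirements of the form $x_v=0$ or $x_v=1$. Write $\nu(\omega)$ for its probability under $\nu_A$, where $A$ is the set of vertices that it mentions. With the convention $x_0=1$, define
$$M^\omega_{uv}=\nu(\omega,\,x_u=1,\,x_v=1),\qquad u,v\in\{0\}\cup U.$$

**Lemma 6.** *The following hold, with absolute implied constants.*

1. *If $A\subset A'\subset U$ and $|A'|\le r+2$, then $d_{\rm TV}(\nu_A,\nu_{A'}|_A)\le\varepsilon$.*
2. *If $uv$ is an edge of $G[U]$, then $\nu(x_u=x_v=1)\le3\varepsilon$.*
3. *If $\omega$ has at most $r-1$ requirements, then $M^\omega$ is within $O(\varepsilon)$ of a PSD matrix in every entry.*

*Proof.* Item 1 is (12). Item 2 follows from (Q2), since the edge is deleted with probability $\varepsilon$.

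For item 3, let $A$ be the set mentioned by $\omega$. Let $\Lambda$ be the subgraph of $H$ induced by the vertices within distance $R_2$ of $A$. Partition it into breadth-first trees rooted at the points of $A$. A cycle in $\Lambda$ would give a cycle of length at most $|A|(2R_2+1)$, so $\Lambda$ is a forest.

We use true random variables near $A$, the vectors $z_u$ far from $A$, and a slow rotation in between. Define
$$\gamma_u=\frac\pi2\min\Big\{1,\frac\varepsilon R\big(\mathrm{dist}(u,A)-2R\big)^+\Big\},$$
with $\gamma_u=\pi/2$ if $A$ is empty. In the direct sum of $L^2(\mathsf P_\Lambda)$ and the span of the $z_u$, put
$$\xi_0=\mathbf 1_\omega\oplus0,\qquad\xi_u=\cos\gamma_u\,\mathbf 1_\omega(x_u-p_u)\ \oplus\ \sin\gamma_u\sqrt{\nu(\omega)}\,z_u.$$
The first summand is omitted when $\cos\gamma_u=0$.

Let $f_u$ be the expectation of $\mathbf 1_\omega(x_u-p_u)$ under $\nu_{A\cup\{u\}}$. Let $f_{uv}$ be the expectation of $\mathbf 1_\omega(x_u-p_u)(x_v-p_v)$ under $\nu_{A\cup\{u,v\}}$. If both cosines are nonzero, then $\Lambda\supset\Lambda_{A\cup\{u,v\}}$. By (12), up to errors $O(\varepsilon)$,
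$$\xi_0\cdot\xi_0=\nu(\omega),\qquad\xi_0\cdot\xi_u=\cos\gamma_u\,f_u,$$
$$\xi_u\cdot\xi_v=\cos\gamma_u\cos\gamma_v\,f_{uv}+\sin\gamma_u\sin\gamma_v\,\nu(\omega)\Gamma_1(u,v).\tag{14}$$

If $\gamma_u>0$, then $u$ is isolated in $\Lambda_{A\cup\{u\}}$, and $f_u=0$. Thus $\xi_0\cdot\xi_u=f_u+O(\varepsilon)$ for every $u$.

Next we show that (14) equals $f_{uv}+O(\varepsilon)$. This is immediate if $\gamma_u=\gamma_v=0$. Otherwise we may assume $\mathrm{dist}(v,A)>2R$, and there are two cases.

- If $\mathrm{dist}(u,v)>R$, then $v$ is isolated in $\Lambda_{A\cup\{u,v\}}$. Both $f_{uv}$ and $\Gamma_1(u,v)$ vanish.
- If $\mathrm{dist}(u,v)\le R$, then $\Lambda_{A\cup\{u,v\}}$ is the disjoint union of $\Lambda_A$ and the geodesic from $u$ to $v$. Hence $f_{uv}=\nu(\omega)\Gamma_1(u,v)$. Expression (14) becomes $\cos(\gamma_u-\gamma_v)f_{uv}$, and $|\gamma_u-\gamma_v|\le\pi\varepsilon/2$.

The Gram matrix of $\xi_0$ and the vectors $p_u\xi_0+\xi_u$ is therefore within $O(\varepsilon)$ of $M^\omega$. ∎

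### E. Exact feasibility

In this subsection the graph is $G[U]$, and implied constants depend only on $\Delta$ and $r$.

**Lemma 7.** *Both $\alpha_r^{\rm LS}$ and $\alpha_r^{\rm SA}$ are at least $(1+O(\varepsilon))^{-1}\sum_{v\in U}p_v$.*

*Proof. A strictly feasible matrix.* Put $b=1/(4(\Delta+r))$. Define $Y^*_{00}=1$ and $Y^*_{0v}=Y^*_{vv}=b$. For $u\ne v$, put $Y^*_{uv}=0$ on edges and $Y^*_{uv}=b^2$ otherwise.

Subtract from $Y^*$ the rank-one matrix generated by $(1,b,\ldots,b)$. What remains is supported on $U\times U$. There it equals $(b-b^2)I$ minus $b^2$ times the adjacency matrix, which is at least $(3b/4)I$.

Let $\tilde M$ be the PSD approximation to $M^\omega$ from Lemma 6. Let $\theta=C_0\varepsilon$, where $C_0$ is a large constant. In $\tilde M+\theta Y^*$, reset the entries on edges to zero and reset each diagonal entry $(v,v)$ to the entry $(0,v)$.

By Lemma 6, each reset is $O(\varepsilon)$. There are at most $\Delta+1$ in each row, so the change has operator norm $O(\varepsilon)$ and is supported on $U\times U$. For large $C_0$, the result is a moment matrix satisfying, in every entry,
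$$Y=M^\omega+\theta Y^*+O(\varepsilon).\tag{15}$$
The implied constant does not depend on $C_0$.

*Lovász–Schrijver.* For $y\ge0$, put $\|y\|_k=\inf\{t>0:y\in tP_k\}$. This gauge is homogeneous and subadditive, and it is monotone by (P1). A proper coloring with $\Delta+1$ colors shows that $\|\mathbf 1\|_k\le\Delta+1$.

Write $p^\omega_u=\nu(\omega,x_u=1)$. We prove by induction on $k\le r$ that
$$\|p^\omega\|_k\le\nu(\omega)+O(\varepsilon)\tag{16}$$
whenever $\omega$ has at most $r-k$ requirements. For $k=0$, this follows from items 1 and 2 of Lemma 6.

Assume (16) at level $k$, and let $\omega$ have at most $r-k-1$ requirements. Take $Y$ from (15). Put $y_v=Y_{0v}$, so that
$$y_v=p_v^\omega+\theta b+O(\varepsilon),\qquad Y_{00}=\nu(\omega)+\theta+O(\varepsilon).$$

The column $Y_v$ vanishes on $\partial v$. At any other $u\ne v$, its entry is $p_u^{\omega,\,x_v=1}+\theta b^2+O(\varepsilon)$, which is nonnegative for large $C_0$. Let $Y_v'$ be this column with coordinate $v$ set to zero. By induction,
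$$\|Y_v'\|_k\le p_v^\omega+\theta b/4+O(\varepsilon)\le y_v.$$
Property (P2) gives $Y_v\in y_vP_k$.

The vector $y-Y_v$ vanishes at $v$. At $u\ne v$, its entry is $p_u^{\omega,\,x_v=0}+\theta(b-Y^*_{uv})+O(\varepsilon)$, which is again nonnegative. By induction,
$$\|y-Y_v\|_k\le\nu(\omega)-p_v^\omega+\theta/4+O(\varepsilon)\le Y_{00}-y_v.$$

In both displays the last inequality holds once $C_0$ is large in terms of the constant at level $k$. Thus $Y/Y_{00}$ satisfies (1), and $\|y\|_{k+1}\le Y_{00}$. Since $y\ge p^\omega$, this proves (16) at level $k+1$. Taking $k=r$ and the empty condition proves the bound for $\alpha_r^{\rm LS}$.

*Sherali–Adams.* Take $Y$ from (15) for the empty condition. For $|I|\le2$, define $y_I$ by the corresponding entry of $Y$. For $3\le|I|\le r$, put $y_I=\nu(x_I\equiv1)+\theta b^{|I|}$ if $I$ is independent, and $y_I=0$ otherwise. In all cases,
$$y_I=\nu(x_I\equiv1)+\theta b^{|I|}\mathbf 1[I\text{ independent}]+O(\varepsilon).$$
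For $|A|\le r$, give each $I\subset A$ the weight $\sum_{I\subset I'\subset A}(-1)^{|I'\setminus I|}y_{I'}$.

By Möbius inversion, these weights are consistent as $A$ varies, have total mass $Y_{00}$, and have moments $y_I$. They vanish if $I$ is not independent. Otherwise they are at least
$$\theta b^{|I|}\big(2-(1+b)^r\big)-O(\varepsilon),$$
which is nonnegative for large $C_0$. Dividing by $Y_{00}=1+O(\varepsilon)$ gives a feasible solution, and $y_{\{v\}}\ge p_v$. ∎

### F. Completion of the proof

Choose $\varepsilon$ so that the factor $1+O(\varepsilon)$ in Lemma 7 is at most $1+\delta$. The marginal $p_v$ is a bounded function of a neighborhood of fixed radius. Local convergence gives $N^{-1}\sum_{v\in H}p_v\to\beta_J$ in probability.

By (13) and Markov's inequality, $|V\setminus U|\le\sqrt\delta N$ except with probability $5\sqrt\delta$. Hence
$$\limsup_{N\to\infty}\Pr\Big(\min(\alpha_r^{\rm LS},\alpha_r^{\rm SA})<(\beta_J-2\sqrt\delta)N\Big)\le5\sqrt\delta.$$
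Here $\delta$ is arbitrarily small and $J$ is arbitrarily large. Lemma 3 now gives the first inequality in (2), and Proposition 2 gives $\beta(c)>a(c)$. Appendix B proves the last inequality in (2). ∎

## V. Summary and Discussion

We have proved that $c=e$ is the tightness threshold of the theta function and of all fixed levels of two SDP hierarchies for the min-VC. Above it, each of them underestimates the cover ratio by at least $\beta(c)-a(c)>0$. No fixed number of rounds removes this error, although the first semidefinite constraint already gives an extensive improvement over the LP.

The proof explains why the thresholds of relaxations coincide with that of replica symmetry. The relaxations are bounded by the RS estimate because the associated process on the tree has weak correlations. The true optimum departs from that estimate because the RS solution is unstable. The first of these arguments uses only the local limit of the graph.

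Three questions are not settled here. Our gap $\beta(c)-a(c)$ is not explicit, and its order as $c\downarrow e$ remains to be determined. The full sum-of-squares hierarchy is not covered, since Lemma 6 controls higher moments only entry by entry. The minimum hitting set on hypergraphs, also studied in [9], would need a replacement for Proposition 2.

## Appendix A: Interpolation bound

We prove Lemma 1 by the method of [17,18]. For $t\in[0,1]$, place Poisson$(tcN/2)$ edges with independent uniform endpoints. A loop forbids its vertex. Also place Poisson$((1-t)cN)$ fields on independent uniform vertices, each with its own survey.

Sample the field values from their surveys. Let $\mathcal E$ be the maximum, over independent sets $I$, of $|I|$ minus the sum of the fields on $I$. Put
$$\psi(t)=\frac1{yN}\,\mathbb E\ln\langle e^{y\mathcal E}\rangle.$$
Then $\psi(0)$ is the first term of (5). Also $\psi(1)\to a(c)$, because the graph at $t=1$ can be coupled with $G$ up to $O(1)$ expected loops and edges.

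Let $h_u\in[0,1]$ be the decrease in $\mathcal E$ when $u$ is forbidden. A new edge $uv$ decreases $\mathcal E$ by $\min(h_u,h_v)$. A new field $X$ at $u$ decreases it by $\min(h_u,X)$. Write $\langle\cdot\rangle_t$ for the average reweighted by $e^{y\mathcal E}$. For independent uniform $u,v$ and a fresh survey for $X$,
$$\psi'(t)=\frac c{2y}\,\mathbb E\Big[\ln\big\langle e^{-y\min(h_u,h_v)}\big\rangle_t-2\ln\big\langle e^{-y\min(h_u,X)}\big\rangle_t\Big].$$

Use the identity
$$1-e^{-y\min(p,q)}=\int_0^1ye^{-ys}\,\mathbf 1[p>s]\,\mathbf 1[q>s]\,ds,$$
and expand $\ln(1-z)=-\sum_mz^m/m$. The series converges uniformly because $0\le z\le1-e^{-y}$.

For $m$ replicas $h^1,\ldots,h^m$ drawn from $\langle\cdot\rangle_t$, put
$$A_m=\frac1N\sum_u\prod_{k=1}^m\mathbf 1[h_u^k>s_k],\qquad A_m'=\mathbb E\prod_{k=1}^m\eta((s_k,1]).$$
Then
$$\psi'(t)+\frac c{2y}\,\mathbb E\ln\big\langle e^{-y\min(X_1,X_2)}\big\rangle=-\frac c{2y}\sum_{m\ge1}\frac1m\int\mathbb E\big\langle(A_m-A_m')^2\big\rangle_t\prod_{k=1}^mye^{-ys_k}ds_k\le0.$$
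Integrating over $t$ and letting $N\to\infty$ proves (5). ∎

## Appendix B: Comparison of the theta function with the LP

We use Gaussian rounding of the kind developed for almost satisfiable 2-CSPs [23]. Represent an optimal matrix for $\vartheta$ by vectors $\xi_0,\xi_v$, and put $x_v=\xi_0\cdot\xi_v$. Assign the slack $s=1-x_u-x_v=\|\xi_0-\xi_u-\xi_v\|^2$ to an edge $uv$, and the slack $s=1-x_v$ to a vertex.

Take a maximum matching, of size $m$. The total slack of its edges and of the unmatched vertices is $\Sigma=N-m-\vartheta$.

By LP duality, $N-\alpha^{\rm LP}$ is the fractional matching number. By half-integrality, this exceeds $m$ by at most half the maximum number of disjoint odd cycles. That number is $o(N)$ w.h.p., since $G$ has few short cycles. Thus
$$\alpha^{\rm LP}\le N-m,\qquad\Sigma\le\alpha^{\rm LP}-\vartheta+o(N).$$

For a standard Gaussian vector $g$ and small $\lambda>0$, put
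$$\sigma_v=2x_v-1+2\lambda\,g\cdot(\xi_v-x_v\xi_0),$$
and select $v$ if $\sigma_v>\lambda^{3/2}$. The variance of $\sigma_v$ is $4\lambda^2x_v(1-x_v)$. We have $\Pr(|\sigma_v|\le2\lambda^{3/2})=O(\lambda^{1/2})$. This follows from the Gaussian density bound if $|2x_v-1|\le1/2$, and from Chebyshev's inequality otherwise.

On an edge of slack $s$, we can write $\sigma_u+\sigma_v=-2s+2\lambda\sqrt s\,g'$, where $g'$ is a centered Gaussian of variance at most one. Three estimates follow.

- Since $\sigma_u+\sigma_v\le\lambda^2g'^2/2$, both ends of an edge are selected with probability $O(\lambda^{1/2})$.
- If neither end is selected, then $|\sigma_u|\le2\lambda^{3/2}$ or $\sigma_u+\sigma_v<-\lambda^{3/2}$. Since $\mathbb E|\sigma_u+\sigma_v|\le4\sqrt s$, this has probability $O(\lambda^{1/2}+\lambda^{-3/2}\sqrt s)$.
- A vertex of slack $s$ has $\mathbb E|\sigma_v-1|\le4\sqrt s$, so it is not selected with probability $O(\sqrt s)$.

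Delete one endpoint of each edge whose ends are both selected. By Cauchy–Schwarz,
$$\alpha^{\rm LP}-\alpha\le O(\lambda^{1/2})(N+|E|)+O(\lambda^{-3/2})\sqrt{N\Sigma}.$$
For $c>e$, Sec. IV shows that the left side is at least $(\beta(c)-a(c))N/2$ w.h.p. Also $|E|\le cN$ w.h.p. Choosing $\lambda$ small forces $\Sigma\ge2\delta_0(c)N$ for some $\delta_0(c)>0$. Hence $\alpha^{\rm LP}-\vartheta\ge\delta_0(c)N$ w.h.p. ∎

## References

[1] L. Lovász, IEEE Trans. Inf. Theory **25**, 1 (1979).

[2] L. Lovász and A. Schrijver, SIAM J. Optim. **1**, 166 (1991).

[3] H. D. Sherali and W. P. Adams, SIAM J. Discrete Math. **3**, 411 (1990).

[4] R. M. Karp and M. Sipser, *Maximum matchings in sparse random graphs*, Proc. FOCS (1981).

[5] M. Bauer and O. Golinelli, Eur. Phys. J. B **24**, 339 (2001).

[6] M. Weigt and A. K. Hartmann, Phys. Rev. E **63**, 056127 (2001).

[7] H. Zhou, Eur. Phys. J. B **32**, 265 (2003).

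[8] T. Dewenter and A. K. Hartmann, Phys. Rev. E **86**, 041128 (2012).

[9] S. Takabe and K. Hukushima, *Statistical-mechanical analysis of linear programming relaxation for combinatorial optimization problems*, arXiv:1601.04273; see also arXiv:1309.6925.

[10] A. Coja-Oghlan, Combin. Probab. Comput. **14**, 439 (2005).

[11] J. Banks and L. Trevisan, arXiv:1907.02539.

[12] P. K. Kothari, A. Potechin, and J. Xu, arXiv:2406.18429.

[13] F. Krzakala and L. Zdeborová, Phys. Rev. Lett. **102**, 238701 (2009).

[14] Z. Fan and A. Montanari, arXiv:1610.05350; J. Banks, S. Mohanty, and P. Raghavendra, arXiv:1911.01960.

[15] P. Raghavendra and D. Steurer, *Integrality gaps for strong SDP relaxations of Unique Games*, Proc. FOCS (2009).

[16] M. Bayati, D. Gamarnik, and P. Tetali, Ann. Probab. **41**, 4080 (2013).

[17] S. Franz and M. Leone, J. Stat. Phys. **111**, 535 (2003).

[18] D. Panchenko and M. Talagrand, Probab. Theory Relat. Fields **130**, 319 (2004).

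[19] D. Gamarnik, T. Nowicki, and G. Swirszcz, Random Struct. Algorithms **28**, 76 (2006).

[20] D. Aldous and A. Bandyopadhyay, Ann. Appl. Probab. **15**, 1047 (2005).

[21] S. Chatterjee, Ann. Probab. **36**, 1584 (2008).

[22] M. Charikar, K. Makarychev, and Y. Makarychev, *Integrality gaps for Sherali–Adams relaxations*, Proc. STOC (2009).

[23] M. Charikar, K. Makarychev, and Y. Makarychev, ACM Trans. Algorithms **5**, 32 (2009).
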